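\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\grb}{\overline{\mathrm{gr}}}
\newcommand{\sigb}{\overline{\sigma}}
\newcommand{\wt}{\mathrm{wt}_0}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Aut}{Aut}
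\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Intrinsic Non-Reductive GIT]{A Short Proof of the Existence Theorem of Intrinsic Non-Reductive Geometric Invariant Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch 3em

\begin{abstract}
We give a short proof of the theorem of Cooper and Modin on moduli spaces for algebraic stacks with a weak action of $\Theta=[\A^1/\Gm]$. Two elementary arguments, a Taylor expansion along the action and an extension over the puncture of a regular surface, replace the theory of attractors, the local structure theorems for stacks and the classical Hilbert--Mumford criterion. As an application, we extend the theorem to stacks whose center has only an adequate moduli space.
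\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cooper and Modin \cite[Theorem 1.1]{CM} recently proved an existence theorem for moduli spaces of stacks with a weak $\Theta$-action, of which the existence of quotients in non-reductive Geometric Invariant Theory (GIT) is a special case. This article gives a simpler proof of their theorem in its full generality. The proof never presents a stack as a quotient by a reductive group, and for that reason it also applies to adequate moduli spaces.

\subsection{Background and Previous Work}

\subsubsection{From Graded Unipotent Groups to $\Theta$-Actions}

The $\widehat U$-Theorem of B\'erczi--Doran--Hawes--Kirwan \cite{BDHK} constructs quotients by a unipotent group which is graded by $\Gm$, under a constancy assumption on stabilizers. Modin \cite{Modin} reinterpreted it in terms of Halpern-Leistner's stacks of filtered and graded objects \cite{HL}. He showed that if the associated graded morphism has flat relative inertia, then it becomes affine once that inertia is removed. Cooper--Modin combined this with variation of good moduli space, and obtained moduli spaces for semistable loci described by a numerical criterion.

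\subsubsection{The Ingredients of the Existing Proof}

Two steps of \cite{CM} rest on substantial theorems. The affineness statement is deduced, as in \cite{Modin}, from the theorem of Drinfeld \cite{Drinfeld} and Richarz \cite{Richarz} on attractors of $\Gm$-actions. Over a general base this requires the version of Sumihiro's theorem due to Alper--Hall--Rydh \cite{AHR-Etale}. The numerical criterion is reduced to GIT by the \'etale slice theorem for stacks \cite{AHR-Luna}, and then deduced from the relative Hilbert--Mumford criterion \cite{GHH}. Related numerical criteria and degeneration results appear in \cite[Theorem 5.6.1]{HL}, \cite[Theorem 2.6.3]{IN-HN} and \cite[Lemma 3.24]{AHLH}. To our knowledge, their proofs also pass through local quotient presentations.

\subsection{Main Results}

\subsubsection{Statement of the Main Result}

We prove the following theorem. Its terminology is recalled in Section \ref{sec:prelim}.

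\begin{teo}[Cooper--Modin] \label{thm:main}
Let $\cX$ be an algebraic stack, locally of finite presentation and with affine diagonal over a quasi-separated scheme $B$. Suppose that $\Theta_B$ acts weakly on $\cX$, with center $\cZ$ and retraction $\gr:\cX\to\cZ$, and that the relative inertia $\cI_{\gr}\to\cX$ is flat and of finite presentation.
\begin{enumerate}
\item The rigidification $\rho:\cX\to\cY:=\cX\!\!\fatslash\cI_{\gr}$ exists. It carries a weak $\Theta_B$-action which makes $\rho$ equivariant and whose center is again $\cZ$. The morphism $\grb:\cY\to\cZ$ induced by $\gr$ is affine and of finite presentation.

\item Let $\pi:\cZ\to Z$ be a good moduli space. Then $\phi:=\pi\circ\grb:\cY\to Z$ is a good moduli space. Suppose also that $\cX$ is locally Noetherian, and let $\cL$ be an invertible sheaf on $\cY$. Then there are open substacks $\cY^s\subset\cY^{ss}\subset\cY$ and a good moduli space
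$$\pi_{\cL}:\cY^{ss}\to X(\cL):=\underline{\Proj}_Z\bigoplus_{m\geq0}\phi_*\cL^m=\underline{\Proj}_Z\bigoplus_{m\geq0}(\pi\circ\gr)_*\rho^*\cL^m$$
whose restriction to $\cY^s$ is a tame moduli space onto its image. Put $\cX^{(s)s}:=\rho^{-1}(\cY^{(s)s})$. For every algebraically closed field $k$:
\begin{enumerate}
\item[(i)] a $k$-point of $\cY$ lies in $\cY^{(s)s}$ if and only if it is $\Theta_k$-(semi)stable for $\cL$;
\item[(ii)] the $k$-points of $\cY^s$ have automorphism groups of dimension $0$;
\item[(iii)] a $k$-point of $\cX$ lies in $\cX^{(s)s}$ if and only if it is $\Theta_k$-(semi)stable for $\rho^*\cL$.
\end{enumerate}
The morphism $\cX^{ss}\to X(\cL)$ is a gerbe followed by a good moduli space, and its restriction to $\cX^s$ is a coarse moduli space onto its image.
\end{enumerate}
\end{teo}

\begin{rmk}
The statement presupposes the construction of rigidifications \cite{AOV} and the results of Halpern-Leistner by which the center is defined. Like \cite{CM}, we take these foundations as given. Beyond them we use only that $\Filt(-)$ preserves smooth morphisms, the formal properties of good moduli spaces, and standard facts such as Zariski's main theorem and flat descent. No result proved in \cite{CM} or \cite{Modin} is used.
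\end{rmk}

\subsubsection{Outline of the Proof of the Main Theorem}

We keep the two-step plan of \cite{CM}, and give direct proofs of the two difficult steps.

The fibers of $\grb$ are algebraic spaces which the monoid $\A^1$ contracts onto a section. If $h$ is a function defined \'etale locally near that section, then the Taylor coefficients of $h(t\cdot y)$ at $t=0$ are \emph{global} functions of $y$. So the map to the affinization is unramified along the section. Since the section has no proper $\Gm$-stable open neighborhood, this map is in turn unramified, a monomorphism and an isomorphism (Proposition \ref{prop:cone}). Jets along the fixed locus also underlie Drinfeld's construction of attractors \cite[Section 4]{Drinfeld}. Our argument is shorter because the space is already known to be algebraic.

The numerical criterion follows once we know that a morphism from a punctured regular surface to a cohomologically affine stack extends over the puncture (Proposition \ref{prop:extension}). We pull back an affine atlas and take its ring of functions. This ring is flat over the surface because it is a second syzygy, and faithfully flat because global sections on the stack are exact. The morphism then extends by descent. The passage from such an extension to a filtration is Mumford's use of the Iwahori decomposition \cite[Chapter 2]{MFK} (see also \cite{Kempf}), in the geometric form given to it by Alper--Halpern-Leistner--Heinloth \cite{AHLH,AHLH-Cartan}. Extension results of this kind are known by reduction to quotient stacks and to vector bundles \cite{AHLH,AHLH-Cartan,DI}. We have not seen the direct proof in the literature.

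The remaining steps are formal. The action descends to $\cY$ as in \cite[Section 3.2]{CM}. The two centers agree because they split the same idempotent, a description of centers found in \cite[Section 5.1.10]{BHIK}. The equality $\phi_*\cO_{\cY}=\cO_Z$ follows from an argument of Ib\'a\~nez N\'u\~nez \cite{IN}, so the rigidification of $\cZ$ in \cite[Section 3.4]{CM} is not needed. Finally, to lift filtrations along $\rho$ we move them into the center. Cooper--Modin do this for graded points \cite[Section 3.6]{CM}; applied directly to filtrations, their idea takes a few lines.

\subsection{Application to Adequate Moduli Spaces}

Cooper--Modin point out in \cite[Section 1.4]{CM} that their method does not cover adequate moduli spaces, for which no general local structure theorem is available, and they announce a treatment of quotient stacks. Our proof needs only two small changes to give the general case.

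\begin{teo} \label{thm:adequate}
Theorem \ref{thm:main}(2) remains true if ``good'' is replaced by ``adequate'' throughout, and ``tame'' by ``coarse''.
\end{teo}

\subsection{Notation and Conventions}

\begin{enumerate}
\item An algebraic stack satisfies $(\dagger)$ if it is locally of finite presentation and has affine diagonal over $B$. We omit the base from $\Theta$, $\A^1$, $\Gm$ and products when it is clear.
\item The letter $k$ always denotes an algebraically closed field.
\item Good and adequate moduli spaces are those of \cite{Alper-GMS,Alper-AMS}. A morphism to an algebraic space is a \emph{coarse moduli space} if it is universal for morphisms to algebraic spaces and is bijective on isomorphism classes of $k$-points for all $k$. A \emph{tame moduli space} is a good moduli space with this bijectivity property.
\end{enumerate}

\section{Preliminaries} \label{sec:prelim}

This section fixes the definitions and states the results on stacks that the proof starts from.

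\subsection{Weak $\Theta$-Actions and Their Centers}

A $T$-point of $\Theta$ is an invertible sheaf $N$ on $T$ with a map $s:N\to\cO_T$. The tensor product makes $\Theta$ a monoid, and there are homomorphisms
$$i:B\Gm\to\Theta,\ N\mapsto(N,0),\qquad q:\Theta\to B\Gm,\ (N,s)\mapsto N,\qquad \A^1\to\Theta,\ t\mapsto(\cO,t).$$
A \emph{weak action} on a stack $\cW$ is a morphism $\Theta\times\cW\to\cW$, $(\theta,w)\mapsto\theta\cdot w$, which is unital and associative up to $2$-isomorphism. The monoids $\Theta$ and $B\Gm$ act on the mapping stacks $\Filt(\cW)=\underline{\mathrm{Map}}(\Theta,\cW)$ and $\Grad(\cW)=\underline{\mathrm{Map}}(B\Gm,\cW)$, respectively, by multiplication in the source. Precomposition with $i$ and $q$ gives morphisms $\gr:\Filt(\cW)\to\Grad(\cW)$ and $\sigma:\Grad(\cW)\to\Filt(\cW)$.

\begin{teo}[Halpern-Leistner] \label{thm:HL}
Let $\cW$ and $\cW'$ satisfy $(\dagger)$.
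\begin{enumerate}
\item The stacks $\Filt(\cW)$ and $\Grad(\cW)$ are algebraic and satisfy $(\dagger)$.
\item The morphism $\cW\to\Filt(\cW)$ classifying a weak $\Theta$-action is an equivariant open and closed immersion.
\item If $g:\cW'\to\cW$ is smooth, then so is $\Filt(g)$.
\end{enumerate}
\end{teo}

\begin{proof}
See \cite[Proposition 1.1.2]{HL} for (1), \cite[Proposition 1.4.1, Corollary 1.4.2.1]{HL-Derived} for (2), and \cite[Proposition 1.3.1]{HL} or \cite[Lemma 3.9]{Descombes} for (3). Statement (3) is the infinitesimal lifting criterion: the obstruction groups vanish because the cotangent complex of $g$ is perfect of amplitude $[0,1]$, and $\Theta_T$ has no higher quasi-coherent cohomology for affine $T$.
\end{proof}

Let $\cX$ satisfy $(\dagger)$ and carry a weak action $a:\Theta\times\cX\to\cX$. We use (2) to identify $\cX$, with its action, with a substack of $\Filt(\cX)$. The \emph{center} is the open and closed substack $\cZ:=\sigma^{-1}(\cX)$ of $\Grad(\cX)$. The \emph{retraction} $\gr:\cX\to\cZ$ and the \emph{zero section} $\sigma:\cZ\to\cX$ are obtained by restriction. They are equivariant along $q$ and $i$ respectively, and
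\begin{equation} \label{eq:split}
\gr\circ\sigma\cong\mathrm{id}_{\cZ},\qquad \sigma\circ\gr\cong a(0,-).
\end{equation}

Let $S$ be a scheme and $z\in\cZ(S)$. A $T$-point of $\cX_S:=\cX\times_{\cZ}S$ is a pair $(f,\alpha)$, with $f:\Theta_T\to\cX$ and $\alpha:f\circ i\cong z_T$. For $t\in\A^1(T)$, the endomorphism $m_t(N,s)=(N,ts)$ of $\Theta_T$ satisfies $m_t\circ i=i$, and $m_0=i\circ q$. Therefore
\begin{equation} \label{eq:fiber-action}
t\cdot(f,\alpha):=(f\circ m_t,\alpha)
\end{equation}
is an action of the monoid $\A^1_S$ on $\cX_S$, and $0\cdot(f,\alpha)\cong(z_T\circ q,\mathrm{id})$.

\subsection{Gerbes and Rigidification} \label{sec:gerbes}

Let $\cX$ be locally of finite presentation over $B$, and let $\mathcal G\subset\cI_{\cX}$ be a closed subgroup stack, flat and of finite presentation over $\cX$. By \cite[Theorem A.1]{AOV} there is an fppf gerbe $\cX\to\cX\!\!\fatslash\mathcal G$ with relative inertia $\mathcal G$, whose target is algebraic and locally of finite presentation over $B$.

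An fppf gerbe $\rho:\cX\to\cY$ of algebraic stacks is smooth \cite[Tag 0DN8]{Stacks} and bijective on isomorphism classes of $k$-points. The stack $\cY$ is recovered from $\cX$ by dividing the sheaves of isomorphisms by $\cI_\rho$ and stackifying. This gives the \emph{universal property} of $\rho$: for any stack $\cW$, the functor $\mathrm{Map}(\cY,\cW)\to\mathrm{Map}(\cX,\cW)$ is fully faithful, and its essential image consists of the morphisms which kill $\cI_\rho$. Taking $\cW=\A^1$ locally on $\cY$ gives $\rho_*\cO_{\cX}=\cO_{\cY}$. Hence $\rho_*\rho^*\cL=\cL$ for every invertible sheaf $\cL$ on $\cY$.

\subsection{Good Moduli Spaces} \label{sec:gms}

A quasi-compact and quasi-separated stack is \emph{cohomologically affine} if taking global sections of quasi-coherent sheaves is exact. A good moduli space $\psi:\cW\to W$ has the following properties.
\begin{enumerate}
\item[(G1)] Being a good moduli space is stable under \'etale base change and is \'etale local on $W$ \cite[Proposition 4.7]{Alper-GMS}.
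\item[(G2)] If $g:\cW'\to\cW$ is affine, then $\cW'\to\underline{\Spec}_W(\psi\circ g)_*\cO_{\cW'}$ is a good moduli space \cite[Lemma 4.14]{Alper-GMS}.
\item[(G3)] The morphism $\psi$ is surjective and closed. Each geometric fiber $\cF=\cW\times_W\Spec k$ is cohomologically affine, and any two non-empty closed subsets of $|\cF|$ meet \cite[Proposition 4.7, Theorem 4.16]{Alper-GMS}.
\item[(G4)] The morphism $\psi$ is universal for morphisms to algebraic spaces. We need this only for locally Noetherian $\cW$ \cite[Theorem 6.6]{Alper-GMS}; see \cite[Theorem 3.12]{AHR-Etale} for the general case.
\end{enumerate}
If $\cW$ satisfies $(\dagger)$, then $\cF$ is of finite type over $k$ and has affine diagonal. Indeed, $\cF$ is quasi-compact, and $\cF\to\cW\times_B\Spec k$ is a base change of the diagonal of $W\to B$, so it is a monomorphism locally of finite type.

\subsection{Stability with Respect to an Invertible Sheaf}

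A \emph{filtration} of $x\in\cW(k)$ is a morphism $f:\Theta_k\to\cW$ with $f(1)\cong x$. It is \emph{constant} if it factors through $\Spec k$. By (G4) for $\Theta_k\to\Spec k$, every filtration in an algebraic space is constant.

Let $\cL$ be an invertible sheaf on $\cW$. A non-zero vector in the fiber of $\cL$ at $x$ defines a $\Gm$-invariant rational section of $f^*\cL$ on $\A^1_k$. The \emph{weight} $\wt(f^*\cL)$ is minus the order of vanishing of this section at $0$. The point $x$ is \emph{$\Theta_k$-semistable} (resp. \emph{$\Theta_k$-stable}) if every non-constant filtration of $x$ has weight $\leq0$ (resp. $<0$). These are the conventions of \cite[Section 2.4]{CM}. Constant filtrations have weight $0$.

\section{Proof of the Main Result} \label{sec:proof}

In this section $\cX$, $\cZ$ and $\gr$ are as in Theorem \ref{thm:main}, and $a$ is the weak action on $\cX$.

\subsection{Cones are Affine}

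\begin{defi}
A \emph{cone} over a scheme $S$ is an algebraic space $Y$ over $S$, with a section $o:S\to Y$ called the \emph{vertex}, and an action of the monoid $\A^1_S$ in which $0$ acts as the composite $Y\to S\xrightarrow{o}Y$.
\end{defi}

The vertex is fixed by the action, since $t\cdot o=t\cdot(0\cdot o)=0\cdot o=o$.

\begin{lem} \label{lem:contract}
A $\Gm$-stable open subspace of a cone which contains the vertex is the whole cone.
\end{lem}

\begin{proof}
Let $y$ be a $k$-point of the cone. The set of $t$ for which $t\cdot y$ lies in the subspace is open in $\A^1_k$ and contains $0$. It therefore contains an element of $k^\times$.
\end{proof}

\begin{prop} \label{prop:cone}
A cone $Y$ which is locally of finite type over $S$ is affine over $S$.
\end{prop}

\begin{proof}
The assertion is \'etale local on $S$. So we may assume that $S$ is affine, and that $o$ lifts to $\tilde o:S\to V$ for some \'etale morphism $V\to Y$ with $V$ affine. The image of the smooth morphism $\Gm\times V\to Y$ given by the action is $Y$, by Lemma \ref{lem:contract}. Hence $Y$ is quasi-compact, and $\Gamma(\A^1\times Y,\cO)=A[t]$ with $A:=\Gamma(Y,\cO)$. The action thus makes $Y':=\Spec A$ a cone over $S$, and the canonical morphism $\iota:Y\to Y'$ is equivariant, preserves vertices and is of finite type. We show that $\iota$ is an isomorphism.

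\emph{Step 1: $\iota$ is unramified.} On $\{t=0\}\subset\A^1\times Y$, the action morphism lifts to $V$ by means of $\tilde o$. As $V\to Y$ is \'etale, this lift extends uniquely to each thickening $\{t^{n+1}=0\}$. Pulling back a function $h\in\Gamma(V,\cO)$ along these lifts gives a power series
$$h(t\cdot y)=\sum_{n\geq0}h_n(y)\,t^n,\qquad h_n\in A.$$

Let $v\in Y(k[\varepsilon])$ be a tangent vector at a $k$-point of the vertex, and suppose that $\iota$ sends $v$ to zero. The morphism $\Spec k[\varepsilon][t]\to Y$ given by $t\cdot v$ is constant modulo $\varepsilon$, because the vertex is fixed. So it has a unique lift $\gamma$ to $V$ which is given by $\tilde o$ modulo $\varepsilon$. By uniqueness of lifts, the coefficient of $t^n$ in the polynomial $\gamma^*h$ is $h_n(v)$. This lies in $k\subset k[\varepsilon]$, because $h_n\in A$. Thus $\gamma$ does not depend on $\varepsilon$, and setting $t=1$ gives $v=0$.

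The open locus where $\iota$ is unramified therefore contains the vertex. It is $\Gm$-stable, so it equals $Y$ by Lemma \ref{lem:contract}.

\emph{Step 2: $\iota$ is a monomorphism.} By Step 1, the diagonal $Y\to Y\times_{Y'}Y$ is an open immersion. Its target is a cone under the diagonal action, and its image is $\Gm$-stable and contains the vertex. By Lemma \ref{lem:contract} it is an isomorphism.

\emph{Step 3: $\iota$ is an isomorphism.} A monomorphism of finite type is separated and quasi-finite, hence quasi-affine by Zariski's main theorem \cite[Tags 03XX, 02LR]{Stacks}. So $Y$ is a quasi-affine scheme, which means that $\iota$ is an open immersion. It is surjective by Lemma \ref{lem:contract}, applied to $Y'$.
\end{proof}

\subsection{The Rigidification and Its Center}

\begin{prop} \label{prop:part-one}
Statement (1) of Theorem \ref{thm:main} holds. In particular, $\cY$ satisfies $(\dagger)$.
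\end{prop}

\begin{proof}
The subgroup $\cI_{\gr}\subset\cI_{\cX}$ is closed because $\cZ$ has separated diagonal. Section \ref{sec:gerbes} gives the gerbe $\rho:\cX\to\cY$ and a factorization $\gr\cong\grb\circ\rho$. The morphism $\grb$ has trivial relative inertia, so it is representable by algebraic spaces. It is locally of finite presentation, as $\cY$ and $\cZ$ are so over $B$.

Let $S\to\cZ$ be a morphism from a scheme. Since $\cX_S$ is a gerbe over the algebraic space $\cY_S:=\cY\times_{\cZ}S$, the latter is the sheaf of isomorphism classes of $\cX_S$. The action \eqref{eq:fiber-action} therefore makes $\cY_S$ a cone over $S$. By Proposition \ref{prop:cone}, $\grb$ is affine, and hence of finite presentation.

As $\gr$ is equivariant along $q$, the action $a$ sends $\Theta\times\cI_{\gr}$ into $\cI_{\gr}$. The universal property of the gerbe $\mathrm{id}_\Theta\times\rho$ gives $\overline a:\Theta\times\cY\to\cY$ with $\overline a\circ(\mathrm{id}_\Theta\times\rho)\cong\rho\circ a$. Full faithfulness, for the gerbes $\mathrm{id}_{\Theta^n}\times\rho$, descends the unit and associativity isomorphisms, so $\overline a$ is a weak action. It also shows that \eqref{eq:split} holds for $\overline a$, $\grb$ and $\sigb:=\rho\circ\sigma$.

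Let $\cZ'$, $\gr'$ and $\sigma'$ be the center, retraction and zero section of $\overline a$. They too satisfy \eqref{eq:split}, so $\sigma'\circ\gr'\cong\overline a(0,-)\cong\sigb\circ\grb$. It follows that
$$(\grb\circ\sigma')\circ(\gr'\circ\sigb)\cong(\grb\circ\sigb)^2\cong\mathrm{id}_{\cZ},\qquad(\gr'\circ\sigb)\circ(\grb\circ\sigma')\cong(\gr'\circ\sigma')^2\cong\mathrm{id}_{\cZ'}.$$
Thus $\gr'\circ\sigb:\cZ\to\cZ'$ is an isomorphism. The same relations show that it identifies $\grb$ with $\gr'$ and $\sigb$ with $\sigma'$. It is $B\Gm$-equivariant because $q\circ i=\mathrm{id}$.
\end{proof}

\subsection{The Good Moduli Space of the Rigidification}

From now on, $\pi:\cZ\to Z$ is a good moduli space. The next proof is essentially that of \cite[Proposition 7 and \S10]{IN}.

\begin{prop} \label{prop:gms}
The morphism $\phi=\pi\circ\grb:\cY\to Z$ is a good moduli space.
\end{prop}

\begin{proof}
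By (G2) and the equality $\rho_*\cO_{\cX}=\cO_{\cY}$, it suffices to show that $\gr^*:\pi_*\cO_{\cZ}\to(\pi\circ\gr)_*\cO_{\cX}$ is an isomorphism. It has the left inverse $\sigma^*$.

The action $a$ is a morphism over $Z$, as can be checked on the cover $\A^1\times\cX$ of $\Theta\times\cX$, where it is a morphism over $\cZ$. It therefore induces an action on $\cX':=\cX\times_ZZ'$ for each \'etale $Z'\to Z$. Let $h$ be a function on $\cX'$. Every function on $\Theta\times\cX'$ is pulled back from $\cX'$, so $a^*h$ has the same restrictions at $1$ and at $0$. By \eqref{eq:split}, this says that $h=\gr^*\sigma^*h$.
\end{proof}

\subsection{Lifting Filtrations}

One lemma gives all the facts about filtrations that are needed to compare $\cX$ with $\cY$.

\begin{lem} \label{lem:lift}
Let $g:\cW'\to\cW$ be a smooth morphism of stacks satisfying $(\dagger)$, and let $H:\Theta_k\times_k\Theta_k\to\cW$ be a morphism. If $H(0,-)$ lifts to $\cW'$, then so does $H(1,-)$.
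\end{lem}

\begin{proof}
Pull back $\Filt(g)$ along the morphism $\Theta_k\to\Filt(\cW)$, $s\mapsto H(s,-)$. By Theorem \ref{thm:HL}(3), the result is smooth over $\Theta_k$. Its image is open and contains $0$, so it contains $1$. The fiber over $1$ is then non-empty and smooth over $k$, so it has a $k$-point.
\end{proof}

\begin{cor} \label{cor:filtrations}
The following statements hold.
\begin{enumerate}
\item Every filtration $f:\Theta_k\to\cY$ lifts to $\cX$.
\item A filtration $f:\Theta_k\to\cX$ is constant if and only if $\rho\circ f$ is constant.
\item A filtration $f:\Theta_k\to\cY$ is constant if $\Aut(f(0))$ has dimension $0$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we apply Lemma \ref{lem:lift} to a morphism $H$ with $H(1,-)\cong f$. For (1), take $g=\rho$ and $H(s,t)=s\cdot f(t)$. Then $H(0,-)\cong\rho\circ\sigma\circ\grb\circ f$ lifts to $\cX$.

For (2) and (3), take for $g$ a smooth cover by a disjoint union of affine schemes, so that a filtration lifts along $g$ if and only if it is constant. In (2), take $H(s,t)=s\cdot f(t)$. If $\rho\circ f$ is constant, then so is $H(0,-)\cong\sigma\circ\grb\circ\rho\circ f$, and hence so is $f$. The converse is clear. In (3), take $H(s,t)=f(st)$. The cocharacter $\Gm\to\Aut(f(0))$ is trivial, so $f\circ i$ factors through $\Spec k$, and $H(0,-)\cong f\circ i\circ q$ is constant.
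\end{proof}

\subsection{Extending Morphisms over a Puncture}

Let $D$ be a regular Noetherian domain of dimension $2$, and let $\mathfrak m=(s,t)$ be a maximal ideal of height $2$. Put $S=\Spec D$ and $S^\circ=S\setminus\{\mathfrak m\}$. For an $S$-scheme $T$, put $T^\circ=T\times_SS^\circ$.

\begin{prop} \label{prop:extension}
Let $\cF$ be a Noetherian algebraic stack with affine diagonal.
\begin{enumerate}
\item If $T$ is flat over $S$, then the restriction functor $\cF(T)\to\cF(T^\circ)$ is fully faithful.
\item If $\cF$ is cohomologically affine, then every morphism $h:S^\circ\to\cF$ extends to $S$.
\end{enumerate}
\end{prop}

\begin{proof}
As $D$ is normal, $\Gamma(S^\circ,\cO)=D$. By flat base change, the pushforward of $\cO_{T^\circ}$ to $T$ is $\cO_T$. Hence any section over $T^\circ$ of a scheme affine over $T$ extends uniquely to $T$. Applying this to the $\mathrm{Isom}$-schemes of $\cF$ gives (1).

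For (2), choose a smooth cover $p:U\to\cF$ with $U$ affine. The morphism $p$ is affine, so $P:=S^\circ\times_{\cF}U$ is affine and faithfully flat over $S^\circ$. Put
$$E:=\Gamma(P,\cO_P)=\Gamma(S^\circ,h^*p_*\cO_U),\qquad T:=\Spec E.$$
Then $T^\circ=P$, since $P\to S^\circ$ is affine.

\emph{Step 1: $T\to S$ is flat.} The affine open cover $P=P_s\cup P_t$ gives an exact sequence
$$0\to E\to\Gamma(P_s,\cO)\oplus\Gamma(P_t,\cO)\to\Gamma(P_{st},\cO)\to M\to0$$
in which the two middle terms are flat $D$-modules and $M$ is the cokernel. As $D$ has global dimension $2$, we get $\Tor^D_1(E,-)=\Tor^D_3(M,-)=0$.

\emph{Step 2: $T\to S$ is surjective.} Otherwise $\mathfrak mE=E$, so that
\begin{equation} \label{eq:relation}
1=se_1+te_2
\end{equation}
for some $e_1,e_2\in E$. The sheaf $p_*\cO_U$ is the filtered union of its coherent subsheaves $\cE$ containing the section $1$ \cite[Proposition 15.4]{LMB}. The functor $\Gamma(S^\circ,h^*(-))$ commutes with filtered colimits, so a relation \eqref{eq:relation} holds in $\Gamma(S^\circ,h^*\cE)$ for one such $\cE$.

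The composite $p^*\cE\to p^*p_*\cO_U\to\cO_U$ is a section of $(p^*\cE)^\vee=p^*(\cE^\vee)$ which takes the value $1$ at $1$. Evaluation at $1$ is therefore a surjection $\cE^\vee\to\cO_{\cF}$. Since $\cF$ is cohomologically affine, there is a homomorphism $r:\cE\to\cO_{\cF}$ with $r(1)=1$. Applying $h^*r$ to \eqref{eq:relation} gives $1\in(s,t)$ in $\Gamma(S^\circ,\cO)=D$, a contradiction.

\emph{Step 3: descent.} As $U$ is affine, the projection $P\to U$ extends to $T$. The composite $T\to U\to\cF$ restricts on $T^\circ$ to the pullback of $h$, which carries a descent datum for $T^\circ\to S^\circ$. By (1), applied to $T\times_ST$ and $T\times_ST\times_ST$, this extends to a descent datum for $T\to S$. An algebraic stack with affine diagonal satisfies fpqc descent (\cite[Corollaire 10.7]{LMB}, \cite[Tag 0GRH]{Stacks}), so we obtain a morphism $S\to\cF$ extending $h$.
\end{proof}

\begin{cor} \label{cor:degenerate}
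Let $\cW\to W$ be a good moduli space, with $\cW$ locally Noetherian and satisfying $(\dagger)$, and let $\cF$ be its fiber over a $k$-point. For every $x\in\cF(k)$ and every non-empty closed subset $C\subset|\cF|$, there is a filtration $f:\Theta_k\to\cF$ of $x$ with $f(0)\in C$.
\end{cor}

\begin{proof}
Put $R=k[[\varpi]]$ and $K=k((\varpi))$. We first find a morphism $\xi:\Spec R\to\cF$ over $k$ which sends the closed point into $C$ and satisfies $\xi_K\cong x_K$. Take a smooth cover $U\to\cF$ with $U$ affine, and let $Q=U\times_{\cF,x}\Spec k$. By (G3), $C$ meets the closure of $x$. Since $U\to\cF$ is open, some $u\in U(k)$ above $C$ lies in the closure of the constructible set $\mathrm{im}(Q\to U)$. If $u$ lies in this set, take $\xi=x_R$. Otherwise, choose an irreducible curve through $u$ whose generic point lies in this set. That generic point lifts to $Q$ over a finite field extension. Normalizing the curve in this extension and completing at a point above $u$ gives $\xi$.

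Now take $D=R[s,t]/(st-\varpi)$ and $\mathfrak m=(s,t)$, and let $\Gm$ act on $S=\Spec D$ with weights $1$ and $-1$ on $s$ and $t$. The stack $[S^\circ/\Gm]$ is the union of its open substacks $\{s\neq0\}$ and $\{t\neq0\}$, which are two copies of $\Spec R$ meeting in $\Spec K$. Gluing $x_R$ on the first to $\xi$ on the second gives a morphism $[S^\circ/\Gm]\to\cF$. Its pullback to $S^\circ$ extends to $S$ by Proposition \ref{prop:extension}(2). Its descent datum extends by Proposition \ref{prop:extension}(1), applied to $\Gm\times S$ and $\Gm^2\times S$. We thus have a morphism $[S/\Gm]\to\cF$.

Let $f$ be its restriction to $\{t=0\}=[\Spec k[s]/\Gm]=\Theta_k$. Then $f(1)\cong x$. The origin is a specialization of the point $\{s=0,\,t\neq0\}$, which maps into $C$. Hence $f(0)\in C$.
\end{proof}

\subsection{The Semistable Locus and the Numerical Criterion}

Assume from now on that $\cX$, and hence $\cY$, is locally Noetherian, and fix an invertible sheaf $\cL$ on $\cY$. We use the same open substacks as \cite[Section 3.5]{CM}, where they are defined following Edidin--Rydh \cite{ER}. Let $\cY^{ss}$ be the open locus where $\phi^*\phi_*\cL^m\to\cL^m$ is surjective for some $m>0$. It has a natural morphism $\pi_{\cL}$ to $X(\cL)=\underline{\Proj}_Z\bigoplus_{m\geq0}\phi_*\cL^m$.

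\begin{lem} \label{lem:proj}
The morphism $\pi_{\cL}:\cY^{ss}\to X(\cL)$ is a good moduli space.
\end{lem}

\begin{proof}
By (G1) we may assume that $Z$ is affine, so that $X(\cL)=\Proj A$ with $A=\bigoplus_{m\geq0}\Gamma(\cY,\cL^m)$. Let $\ell\in A$ be homogeneous of positive degree. The preimage of $D_+(\ell)$ is the non-vanishing locus $\cY_\ell$ of $\ell$. It is affine over $\cY$, and its ring of functions is $A[\ell^{-1}]_0$. So $\cY_\ell\to D_+(\ell)$ is a good moduli space by (G2).
\end{proof}

Let $\cC\subset|\cY^{ss}|$ be the set of points with automorphism group of positive dimension, which is closed by semicontinuity of the fiber dimension of a group scheme. By (G3), $X^s(\cL):=X(\cL)\setminus\pi_{\cL}(\cC)$ is open. Put $\cY^s:=\pi_{\cL}^{-1}(X^s(\cL))$. A $k$-point of $\cY^{ss}$ thus lies in $\cY^s$ exactly when the fiber of $\pi_{\cL}$ through it does not meet $\cC$.

\begin{prop} \label{prop:HM}
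A point $x\in\cY(k)$ lies in $\cY^{(s)s}$ if and only if it is $\Theta_k$-(semi)stable for $\cL$. Moreover, $\cY^s\to X^s(\cL)$ is a tame moduli space.
\end{prop}

\begin{proof}
The formation of $\cY^{ss}$, $\pi_{\cL}$ and $\cY^s$ commutes with \'etale base change on $Z$, and every filtration of $x$ becomes constant in $Z$. So we may assume that $Z$ is affine. We keep the notation of the previous proof.

\emph{Step 1: semistability.} Suppose that $x\in\cY^{ss}(k)$, and choose $\ell\in\Gamma(\cY,\cL^m)$ with $m>0$ and $\ell(x)\neq0$. Every filtration $f$ of $x$ satisfies
\begin{equation} \label{eq:weight}
m\cdot\wt(f^*\cL)=-\mathrm{ord}_0(f^*\ell)\leq0,
\end{equation}
so $x$ is $\Theta_k$-semistable.

Suppose instead that every such $\ell$ vanishes at $x$. Let $\cV=\underline{\Spec}_{\cY}\bigoplus_{m\geq0}\cL^m$ be the total space of $\cL^{-1}$. By (G2), $\cV\to\Spec A$ is a good moduli space. A non-zero vector $v$ above $x$ has the same image in $\Spec A$ as the zero vector above $x$, so the fiber through $v$ meets the zero section. Corollary \ref{cor:degenerate} gives a filtration of $v$ which sends $0$ into the zero section. This is a filtration $f$ of $x$, together with a section of $f^*\cL^{-1}$ which vanishes at $0$ but not at $1$. Hence $\wt(f^*\cL)>0$, and $x$ is not $\Theta_k$-semistable.

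\emph{Step 2: stability.} By Step 1 we may assume that $x\in\cY^{ss}(k)$. Choose $\ell$ as above, and let $\cF$ be the fiber of $\pi_{\cL}$ through $x$. By \eqref{eq:weight}, a filtration of $x$ has weight $0$ if and only if it factors through $\cY_\ell$. As filtrations in $D_+(\ell)$ are constant, this holds if and only if it factors through $\cF$. Therefore $x$ is $\Theta_k$-stable if and only if every filtration of $x$ in $\cF$ is constant. If $x\in\cY^s(k)$, this is the case by Corollary \ref{cor:filtrations}(3).

Conversely, suppose that every filtration of $x$ in $\cF$ is constant. By Corollary \ref{cor:degenerate}, $x$ lies in every non-empty closed subset of $|\cF|$. Since $\cF$ has a closed point, $x$ is its unique closed point. Let $G$ be the reduced identity component of $\Aut(x)$. The morphism $BG\to B\Aut(x)\to\cF$ is a finite morphism followed by a closed immersion, so $BG$ is cohomologically affine. Thus $G$ is linearly reductive, and hence reductive. A non-trivial cocharacter of $G$ would give a non-constant filtration $\Theta_k\to B\Gm\to BG\to\cF$ of $x$. So $G$ is a connected reductive group of rank $0$, and is trivial. The preimage of $\cC$ in $|\cF|$ is then a closed subset not containing $x$. It is therefore empty, and $x\in\cY^s(k)$.

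\emph{Step 3: tameness.} By (G1) and (G3), $\cY^s\to X^s(\cL)$ is a surjective good moduli space. Its fiber over a $k$-point is non-empty and of finite type, so it has a $k$-point. By Step 2, any two $k$-points of the fiber represent its unique closed point. Their $\mathrm{Isom}$-scheme is then non-empty and of finite type over $k$, so they are isomorphic.
\end{proof}

\subsection{Completing the Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (1) is Proposition \ref{prop:part-one}. In statement (2), the morphisms $\phi$ and $\pi_{\cL}$ are good moduli spaces by Proposition \ref{prop:gms} and Lemma \ref{lem:proj}. The two descriptions of $X(\cL)$ agree because $\rho_*\rho^*\cL^m=\cL^m$. Proposition \ref{prop:HM} gives (i) and the assertion of tameness, and (ii) holds by the definition of $\cY^s$.

For (iii), let $x\in\cX(k)$. The gerbe $\rho$ is bijective on isomorphism classes of $k$-points. Hence, by Corollary \ref{cor:filtrations}(1), the filtrations of $\rho(x)$ are exactly the composites $\rho\circ f$ with $f$ a filtration of $x$. The weight of $f$ for $\rho^*\cL$ equals the weight of $\rho\circ f$ for $\cL$. By Corollary \ref{cor:filtrations}(2), $f$ is constant exactly when $\rho\circ f$ is. So $x$ is $\Theta_k$-(semi)stable if and only if $\rho(x)$ is, and (iii) follows from (i).

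Finally, $\cX^{ss}\to X(\cL)$ is a base change of $\rho$ followed by $\pi_{\cL}$. Both $\cX^s\to\cY^s$ and $\cY^s\to X^s(\cL)$ are bijective on isomorphism classes of $k$-points. A morphism from $\cX^s$ to an algebraic space factors uniquely through $\cY^s$ by Section \ref{sec:gerbes}, and then uniquely through $X^s(\cL)$ by (G4). Thus $\cX^s\to X^s(\cL)$ is a coarse moduli space.
\end{proof}

\section{Application to Adequate Moduli Spaces} \label{sec:adequate}

A quasi-compact and quasi-separated stack is \emph{adequately affine} if, for every surjection $\mathcal A\to\mathcal B$ of quasi-coherent algebras, each global section of $\mathcal B$ has a positive power which lifts to a global section of $\mathcal A$. A stack affine over an adequately affine stack is adequately affine.

\begin{proof}[Proof of Theorem \ref{thm:adequate}]
Properties (G1)--(G4) hold for adequate moduli spaces, with ``adequately affine'' in place of ``cohomologically affine'' in (G3). See \cite[Main Theorem and Section 5]{Alper-AMS} for (G1)--(G3), and \cite[Theorem 3.12]{AHR-Etale} for (G4). Apart from these properties, Section \ref{sec:proof} uses cohomological affineness in exactly two places.

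The first is Step 2 of Proposition \ref{prop:extension}, where we must rule out the relation \eqref{eq:relation} in $\Gamma(S^\circ,h^*\cE)$. The surjection $\cE^\vee\to\cO_{\cF}$ induces a surjection of graded algebras $\Sym(\cE^\vee)\to\cO_{\cF}[u]$. If $\cF$ is adequately affine, some power $u^n$ with $n>0$ lifts to a global section $r$ of $\Sym^n(\cE^\vee)$. For any scheme $T\to\cF$ and any section $e$ of $\cE_T$, evaluation at $e$ turns $r$ into a function $r(e)$ on $T$. This is compatible with base change, and $r(0)=0$ and $r(1)=1$. Taking $T=\A^2\times S^\circ$, with coordinates $u_1,u_2$, we obtain a polynomial
$$r(u_1e_1+u_2e_2)\in\Gamma(\A^2\times S^\circ,\cO)=D[u_1,u_2]$$
with constant term $0$. By \eqref{eq:relation}, its value at $(s,t)$ is $1$. This again gives the contradiction $1\in\mathfrak m$. So Proposition \ref{prop:extension}(2) holds for adequately affine stacks.

The second is Step 2 of Proposition \ref{prop:HM}, where we need the smooth connected affine group $G$ to be reductive. Now $BG$ is adequately affine, which means that $G$ is geometrically reductive. Such a group is reductive \cite[Section 9]{Alper-AMS}.

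The rest of Section \ref{sec:proof} applies unchanged. In particular, $\cY^s\to X^s(\cL)$ is an adequate moduli space which is bijective on isomorphism classes of $k$-points. By (G4) it is a coarse moduli space.
\end{proof}

\begin{thebibliography}{AHLH23}

\bibitem[AOV08]{AOV} D. Abramovich, M. Olsson and A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier \textbf{58} (2008), 1057--1091.

\bibitem[Alp13]{Alper-GMS} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[Alp14]{Alper-AMS} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[AHR20]{AHR-Luna} J. Alper, J. Hall and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[AHR26]{AHR-Etale} J. Alper, J. Hall and D. Rydh, \emph{The \'etale local structure of algebraic stacks}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{59} (2026), 125--198.

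\bibitem[AHLH19]{AHLH-Cartan} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Cartan--Iwahori--Matsumoto decompositions for reductive groups}, arXiv:1903.00128.

\bibitem[AHLH23]{AHLH} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), 949--1038.

\bibitem[BDHK18]{BDHK} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. \textbf{11} (2018), 826--855.

\bibitem[BHIK25]{BHIK} C. Bu, D. Halpern-Leistner, A. Ib\'a\~nez N\'u\~nez and T. Kinjo, \emph{Intrinsic Donaldson--Thomas theory. I. Component lattices of stacks}, arXiv:2502.13892.

\bibitem[CM26]{CM} G. Cooper and L. Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.

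\bibitem[Des25]{Descombes} P. Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

\bibitem[DI22]{DI} A. Di Lorenzo and G. Inchiostro, \emph{Degenerations of twisted maps to algebraic stacks}, arXiv:2210.03806.

\bibitem[Dri13]{Drinfeld} V. Drinfeld, \emph{On algebraic spaces with an action of $\Gm$}, arXiv:1308.2604.

\bibitem[ER21]{ER} D. Edidin and D. Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. \textbf{170} (2021), 827--880.

\bibitem[GHH15]{GHH} M. Gulbrandsen, L. Halle and K. Hulek, \emph{A relative Hilbert--Mumford criterion}, Manuscripta Math. \textbf{148} (2015), 283--301.

\bibitem[HL14]{HL} D. Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627v5.

\bibitem[HL20]{HL-Derived} D. Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

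\bibitem[IN23]{IN-HN} A. Ib\'a\~nez N\'u\~nez, \emph{Refined Harder--Narasimhan filtrations in moduli theory}, arXiv:2311.18050.

\bibitem[IN26]{IN} A. Ib\'a\~nez N\'u\~nez, \emph{Finiteness of good moduli spaces of graded points}, arXiv:2612.47294.

\bibitem[Kem78]{Kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[LMB00]{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Mod25]{Modin} L. Modin, \emph{Moduli spaces for $\Theta$-strata and non-reductive quotients}, arXiv:2505.22812.

\bibitem[MFK94]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric Invariant Theory}, third edition, Springer, 1994.

\bibitem[Ric16]{Richarz} T. Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, arXiv:1611.01669.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

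\end{thebibliography}

\end{document}
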